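# Faceted domain walls in a condensate with dynamical gauge potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the ground-state structure of a trapped Bose-Einstein condensate with a density-dependent gauge potential in one, two, and three dimensions, in the Thomas-Fermi limit at strong gauge field. The domain walls of this model, and their first-order annihilation, were previously found by one-dimensional numerics. Allowing arbitrary variations of density and phase, we prove matching energy bounds that give the wall tension exactly for every orientation. When the gauge potential reverses over a finite range of density, we prove that the transition is first order, with metastability on both sides, in all three dimensions. Beyond one dimension the dense domain ends in flat facets, and its oblique walls are dark and carry vorticity. When the reversal is sharp we obtain the ground state and the critical field explicitly. The transition is then continuous in the limit, and a vector potential alone produces a jump in the density.

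## I. Introduction

Gauge potentials that depend on the local density offer a simple setting in which matter acts back on the field that drives it. They have been created in Bose-Einstein condensates by periodic driving [1,2] and by optical dressing [3]. Yao, Zhang, and Chin [2] used such a potential to form domains of opposite momentum. They pointed out that a wall parallel to the gauge potential should hold an array of vortices. They did not see such walls, and suggested that these cost more energy.

Bhattacharjee, Moessner, and Dutta [4] then showed that a density-dependent tilt of a quadratic dispersion produces walls in the density as well as the phase. They estimated the wall energy by scaling and found a first-order transition numerically in one dimension (1D). They left open the fate of the walls in higher dimensions, where vortices and magnetic forces appear. Related work does not settle this question. The tension computed by Liu, Clark, and Chin [5] for a double-well dispersion applies to walls perpendicular to the momentum, and the vortex states of Refs. [6,7] arise from a density-dependent rotation.

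We answer the question for the model of Ref. [4] in the strong-field limit where wall and bulk energies compete. The central result is an exact formula for the tension at any angle, Eq. (8), proved without an ansatz for the wave function. From it we derive the first-order transition in dimensions $D=1,2,3$, the faceting of the domains, and an explicit ground state for a sharply switching potential.

Our method combines the Modica-Mortola treatment of phase boundaries [8], applied to binary condensates in Ref. [9], with a magnetic bound of Bogomolny type [10]. Bounding a wall energy by a family of total derivatives follows Jin and Kohn [11], and density-weighted vorticities are familiar in Ginzburg-Landau theory [12]. The link between a cusp in the tension and a facet is classical for crystals [13].

Section II derives a local energy bound, and Sec. III applies it to the trapped gas. The appendices contain the trial states and two exact solutions.

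## II. Energy stored in the synthetic fields

We consider bosons of unit mass in an isotropic trap of frequency $\omega$, with contact interaction $g>0$. The mean-field Hamiltonian of Ref. [4] is

$$
\hat H=\tfrac12|\mathbf p-\boldsymbol{\mathcal A}|^2+\mathcal B+\tfrac12\omega^2r^2+\tfrac g2\rho,\qquad
\boldsymbol{\mathcal A}=p_0\,a_\epsilon(\rho)\,\hat{\mathbf x},\qquad \mathcal B=-\tfrac12|\boldsymbol{\mathcal A}|^2 .\tag{1}
$$

The switching function $a_\epsilon$ is continuous and nondecreasing, with values in $[-1,1]$. The subscript allows it to depend on the small parameter defined next.

Let $\rho_0$ be the Thomas-Fermi peak density for $p_0=0$. We measure density in units of $\rho_0$, length in units of $L=\sqrt{g\rho_0}/\omega$, and energy in units of $g\rho_0^2L^D$, and define

$$
\epsilon=\Big(\frac{\hbar\omega}{g\rho_0}\Big)^2,\qquad k=\frac{p_0L}{\hbar},\qquad \kappa=\epsilon k=\frac{\hbar\omega p_0}{(g\rho_0)^{3/2}} .\tag{2}
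$$

The trap becomes $V=r^2/2$ and the particle number becomes $N=\int(1-V)_+$, where $u_+=\max(u,0)$. Write $\psi=\sqrt\rho\,e^{i\varphi}$ and $\mathbf v=\nabla\varphi-ka_\epsilon\hat{\mathbf x}$. After adding the constant $p_0^2/2$ per particle, the energy is $\mathcal E=\mathcal K+\mathcal U$, with

$$
\mathcal U=\int\big(V\rho+\tfrac12\rho^2\big),\qquad \mathcal K=\int e,\qquad
e=\frac\epsilon2\Big[|\nabla\sqrt\rho|^2+\rho|\mathbf v|^2+k^2\rho(1-a_\epsilon^2)\Big].\tag{3}
$$

We minimize over all $\psi\in H^1(\mathbb R^D)$ with $\int\rho=N$. At fixed $\epsilon$, states of bounded energy form a precompact set in $L^2$, on which $\mathcal E$ is lower semicontinuous. Minimizers therefore exist, also under any constraint that defines a nonempty closed set in $L^2$.

In 1D one can always set $\mathbf v=0$. For $D\ge2$ this is obstructed by the curl of $\boldsymbol{\mathcal A}$, and we need a bound that holds for any arrangement of vortices. Take a smooth, compactly supported weight $0\le h\le1$ on the density axis $[0,\infty)$, and define

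$$
H(\rho)=\int_0^\rho h\,dt,\qquad
G(\rho)=\int_0^\rho h(t)[a_\epsilon(\rho)-a_\epsilon(t)]\,dt,\qquad
S(\rho)=\int_0^\rho h\sqrt{1-a_\epsilon^2}\,dt .
$$

For smooth $\psi=\psi_1+i\psi_2$, the field $H\nabla\varphi=(H/\rho)(\psi_1\nabla\psi_2-\psi_2\nabla\psi_1)$ is smooth even at vortex cores. Its curl is $2h\nabla\psi_1\times\nabla\psi_2=h\nabla\rho\times\nabla\varphi$. Both the field and this expression are continuous maps from $H^1$ to $L^1$, so the relation holds as a distribution for every state. Since $H\mathbf v+kG\hat{\mathbf x}=H\nabla\varphi-k\hat{\mathbf x}\int_0^\rho ha_\epsilon\,dt$, we obtain

$$
h(\rho)\,\nabla\rho\times\mathbf v=\nabla\times(H\mathbf v+kG\hat{\mathbf x}).\tag{4}
$$

The arithmetic-geometric mean inequality gives $e\ge\frac\epsilon2|\nabla\rho|\,[\,|\mathbf v|^2+k^2(1-a_\epsilon^2)]^{1/2}$. Using $|\nabla\rho||\mathbf v|\ge|\nabla\rho\times\mathbf v|$ and Eq. (4), we find

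$$
h(\rho)\,e\ \ge\ \frac\kappa2\sqrt{\big|\nabla\times(G\hat{\mathbf x}+H\mathbf v/k)\big|^2+|\nabla S|^2}.\tag{5}
$$

The first term under the root is magnetic and is absent in 1D. The second is electrostatic. The phase enters only through $H\mathbf v/k$, which is small, because $H\le\rho$ and the Cauchy-Schwarz inequality give

$$
\int|H\mathbf v|/k\ \le\ \sqrt{2N\mathcal K\epsilon}\,/\kappa .\tag{6}
$$

## III. Model with faceted domain walls

### A. Physical considerations

We let $\epsilon\to0$ while $\kappa$ tends to a positive constant. The wall width $1/k\sim\epsilon$ is then much smaller than the healing length $\sqrt\epsilon$, which is much smaller than the cloud. Wall and bulk energies are both of order one.

We assume that the potential saturates outside a window $0<\rho_-\le\rho_+$ centered at $\rho_c$:

$$
1+a_\epsilon(t)=o(\epsilon)\ \text{ for each }t<\rho_-,\qquad 1-a_\epsilon(t)=o(\epsilon)\ \text{ for each }t>\rho_+ .\tag{7}
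$$

We treat two cases.

* **Ramp.** Here $\rho_-<\rho_+$, and $a_\epsilon$ converges uniformly to a function $a$ with $|a|<1$ on $(\rho_-,\rho_+)$. An example is the linear ramp $a=l(\rho-\rho_c)$ between $\rho_\pm=\rho_c\pm1/l$. Its smooth versions in Appendix A of Ref. [4] qualify when their sharpness parameter obeys $\eta\gg\ln(1/\epsilon)$.
* **Step.** Here $\rho_\pm=\rho_c$ and $a=\operatorname{sign}(\rho-\rho_c)$. This includes the potential $\tanh[l(\rho-\rho_c)]$ of Ref. [4] for $l\gg\ln(1/\epsilon)$.

Consider a wall whose normal $\mathbf n$ makes an angle $\theta\in[0,\pi/2]$ with the $x$ axis. The phases $e^{\pm ikx}$ on its two sides do not match along the wall. One way to join them is to keep the tangential phase gradient of the dense side and let the density fall all the way to zero. This leaves a tangential velocity $k(1-a)\sin\theta$ inside the wall. The dilute phase can then recover slowly, at negligible cost. Balancing the terms of Eq. (3) gives an energy $\kappa\sigma(\theta)$ per unit area, where

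$$
\boxed{\ \sigma(\theta)=\frac12\int_0^{\rho_+}w\,d\rho,\qquad w=\sqrt{(1-a)^2\sin^2\theta+1-a^2}\ }\tag{8}
$$

In physical units the tension is $\hbar p_0\sigma$. We prove below that no other structure does better.

Since $a=-1$ below $\rho_-$, the tension has a cusp at $\theta=0$:

$$
\sigma(\theta)\ge\sigma_0+\rho_-\sin\theta,\qquad \sigma_0=\sigma(0).\tag{9}
$$

For a step, $\sigma=\rho_c\sin\theta$. For the linear ramp, the substitution $(1-a)\cos^2\theta=1-\cos\phi$ gives

$$
\sigma(\theta)=\rho_-\sin\theta+\frac{2\pi-4\theta+\sin4\theta}{8l\cos^3\theta}.\tag{10}
$$

This rises from $\pi/(4l)$ at $\theta=0$ to $\rho_c+1/(3l)$ at $\theta=\pi/2$. The estimate of Ref. [4] corresponds to $\sigma\approx1/l$. It has the right size at $\theta=0$, but oblique walls keep a finite tension as $l\to\infty$.

### B. Ground-state profiles

Sections III B–D concern a ramp. Call a pair $(\rho,\Omega)$ *admissible* if $\Omega$ has finite perimeter, $\int\rho=N$, $\mathcal U[\rho]<\infty$, and

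$$
\rho\ge\rho_+\ \text{in }\Omega,\qquad 0\le\rho\le\rho_-\ \text{outside }\Omega .
$$

Its sharp-wall energy is

$$
\mathcal F=\kappa\mathcal T[\Omega]+\mathcal U[\rho],\qquad \mathcal T[\Omega]=\int_{\partial\Omega}\sigma(\theta).\tag{11}
$$

Sets are identified up to zero volume, and $\partial\Omega$ is the reduced boundary. We use standard facts about functions of bounded variation [14]. The order parameter is the volume of the dense phase, $M[\psi]=\frac12\int[1+a(\rho)]$, which is continuous on $L^2$.

*The energy $\mathcal E$ converges to $\mathcal F$ in the following sense.*

*(i) Any sequence $\psi_\epsilon$ of bounded energy has a subsequence with $\rho_\epsilon\to\rho$ weakly in $L^2$ and $[1+a(\rho_\epsilon)]/2\to1_\Omega$ in $L^1$. The pair $(\rho,\Omega)$ is admissible, $\liminf\mathcal K\ge\kappa\mathcal T[\Omega]$, and $\liminf\mathcal U[\rho_\epsilon]\ge\mathcal U[\rho]$.*

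*(ii) Every admissible pair is such a limit of states with $\limsup\mathcal E\le\mathcal F$.*

Statement (ii) is proved in Appendix A.

To prove (i), first choose $h=1$ on $[0,\rho_+]$. Equation (5) bounds $\int|\nabla S(\rho_\epsilon)|$. Also $S(\rho_\epsilon)\le\rho_\epsilon$, whose tails are uniformly small because the trap energy is bounded. A subsequence of $S(\rho_\epsilon)$ therefore converges in $L^1$ and almost everywhere to a function of bounded variation.

As a function of density, $S$ converges uniformly. Its limit is $0$ below $\rho_-$, equals $2\sigma_0$ above $\rho_+$, and increases strictly in between. Since $\int\rho_\epsilon(1-a_\epsilon^2)=O(\epsilon)$, densities in any compact part of $(\rho_-,\rho_+)$ occupy a vanishing volume. Hence $S(\rho_\epsilon)\to2\sigma_01_\Omega$ for a set $\Omega$ of finite perimeter, and almost everywhere

$$
\liminf\rho_\epsilon\ge\rho_+\ \text{in }\Omega,\qquad \limsup\rho_\epsilon\le\rho_-\ \text{outside }\Omega .\tag{12}
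$$

Together with the tail bound, this gives $[1+a(\rho_\epsilon)]/2\to1_\Omega$ in $L^1$. The densities are bounded in $L^2$, so a further subsequence has a weak limit $\rho$. It is admissible by Eq. (12) and the tail bound, and $\mathcal U$ is weakly lower semicontinuous.

Now let $h$ be arbitrary. By Eq. (12), $G(\rho_\epsilon)\to\gamma_h1_\Omega$ and $S(\rho_\epsilon)\to s_h1_\Omega$ boundedly and almost everywhere, where

$$
\gamma_h=\int h\,(1-a)\,dt,\qquad s_h=\int h\sqrt{1-a^2}\,dt .
$$

The total variation of a vector measure is lower semicontinuous under convergence of distributions. Equations (5) and (6), with $|\mathbf n\times\hat{\mathbf x}|=\sin\theta$, thus give for every open set $O$

$$
\liminf\int_Oh(\rho_\epsilon)\,e\ \ge\ \frac\kappa2\int_{O\cap\partial\Omega}\sqrt{\gamma_h^2\sin^2\theta+s_h^2}.\tag{13}
$$

Take $O=\mathbb R^D$ and sum over finitely many weights $h_j$ with $\sum_jh_j\le1$, with equality on $[0,\rho_+]$. The left sides add up to at most $\liminf\mathcal K$. As the supports of the $h_j$ shrink, the square roots form Riemann sums that converge to $2\sigma(\theta)$ uniformly in $\theta$. This proves (i).

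It follows that the ground-state energy tends to $\min\mathcal F$, and that every limit of ground states minimizes $\mathcal F$. Each lower bound must then be saturated, so $\int\rho_\epsilon^2\to\int\rho^2$ and the densities converge strongly in $L^2$. For given $\Omega$, minimizing $\mathcal U-\mu\int\rho$ point by point yields

$$
\rho=\begin{cases}\max(\mu-V,\rho_+)&\text{in }\Omega,\\ \min[(\mu-V)_+,\rho_-]&\text{outside }\Omega,\end{cases}\tag{14}
$$

with $\mu$ set by the particle number. This is the limiting form of the layered profiles computed in Ref. [4].

### C. Discontinuous phase transition

Let $\mathcal U_0$ and $\mu_0\ge1$ be the energy and chemical potential of the wall-free profile, which is Eq. (14) with $\Omega=\emptyset$. If $\rho_c\ge\mu_0$, this profile is everywhere an allowed density nearest to $\mu_0-V$. It then minimizes $\mathcal U$, and no wall forms. We therefore take $\rho_c<\mu_0$, which covers every $\rho_c$ below the unperturbed peak density.

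Let $c_D$ be the volume of the unit ball, and define

$$
\kappa_*=\sup_{|\Omega|>0}\frac{\mathcal U_0-\mathcal U[\rho]}{\mathcal T[\Omega]},\qquad
\Pi=\frac18\Big(\frac N{c_D\rho_-}\Big)^{4/D},\qquad
M_*=c_D\Big(\frac{D\kappa_*\sigma_0}{\Pi}\Big)^D,\tag{15}
$$

where the supremum is over admissible pairs.

*For $D=1,2,3$ one has $0<\kappa_*<\infty$. For every sufficiently small $\epsilon$ there is a field $\kappa_\epsilon$, with $\kappa_\epsilon\to\kappa_*$, at which the full energy (3) has two ground states. One has $M\to0$ and the other has $\liminf M\ge M_*$. Throughout a fixed interval around $\kappa_*$ there is a local minimum on each side of $M=M_*/2$, and the barrier between them stays positive as $\epsilon\to0$.*

The proof starts from a bound on the cost of erasing dense regions:

$$
\text{any subset }\Sigma\subset\Omega\text{ can be made dilute while raising }\mathcal U\text{ by at most }\Pi|\Sigma| .\tag{16}
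$$

To see this, lower the density to $\rho_-$ on $\Sigma$. This frees $n=\int_\Sigma u$ particles, where $u=\rho-\rho_-$. The centered ball $B$ of volume $N/\rho_-$ now holds at most $N-n$ particles. The freed particles therefore fit into the parts of $B$ where the density is below $\rho_-$, without exceeding that value. Each costs at most $V_B+\rho_-$, where $V_B=\max_BV$. Their removal saved at least $\int_\Sigma(\rho_-u+u^2/2)$. The net cost is at most $\int_\Sigma(V_Bu-u^2/2)\le V_B^2|\Sigma|/2=\Pi|\Sigma|$.

Taking $\Sigma=\Omega$ and using the isoperimetric inequality, we find for any admissible pair with $|\Omega|=c_DR^D>0$

$$
\mathcal F-\mathcal U_0\ \ge\ c_DR^{D-1}(D\kappa\sigma_0-\Pi R).\tag{17}
$$

Because $|\Omega|\le N/\rho_+$, the right side is positive for large $\kappa$, so $\kappa_*<\infty$. Next, raise the wall-free density to $\rho_+$ in a small central ball $\Omega$, taking the particles from the rim where $V+\rho=\mu_0$. This changes $\mathcal U$ by $(\rho_+-\rho_-)(\rho_c-\mu_0)|\Omega|+o(|\Omega|)<0$, so $\kappa_*>0$.

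We pass to finite $\epsilon$ by constrained minimization, in the spirit of Ref. [15]. Let $4b>0$ be the right side of Eq. (17) at $\kappa=\kappa_*$ and $|\Omega|=M_*/2$. For small $\delta$ the following hold on $I=[\kappa_*-\delta,\kappa_*+\delta]$.

* Every pair with $|\Omega|=M_*/2$ has $\mathcal F\ge\mathcal U_0+3b$.
* At the left end of $I$, every minimizer has $\mathcal F<\mathcal U_0$. Equation (17) gives it $|\Omega|>M_*/2$. It also has $\mathcal T\le\mathcal U_0/(\kappa_*-\delta)$, so its energy stays below $\mathcal U_0+b$ throughout $I$.
* At the right end of $I$, the only minimizer is wall-free.

Let $\mathcal E^<$, $\mathcal E^=$, and $\mathcal E^>$ be the minima of $\mathcal E$ under the constraints $M\le M_*/2$, $M=M_*/2$, and $M\ge M_*/2$. Statements (i) and (ii) apply along any convergent sequence of fields in $I$. Hence, uniformly on $I$,

$$
\mathcal E^<,\ \mathcal E^>\le\mathcal U_0+b+o(1),\qquad \mathcal E^=\ge\mathcal U_0+3b-o(1).
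$$

The states attaining $\mathcal E^<$ and $\mathcal E^>$ thus have $M\ne M_*/2$ and are local minima. Any continuous path between them rises at least $b$ above both.

For small $\epsilon$, the convergence of ground states gives $\mathcal E^><\mathcal E^<$ at the left end of $I$ and the reverse at the right end. Both are continuous in $\kappa$, since at fixed $\epsilon$ the energy is Lipschitz in $\kappa$ on sets of bounded energy. They therefore cross at some $\kappa_\epsilon$, and $\kappa_\epsilon\to\kappa_*$ because $\delta$ is arbitrary. The limits of the two ground states there have $\mathcal F=\mathcal U_0$, for which Eq. (17) allows only $|\Omega|=0$ or $|\Omega|\ge M_*$. This completes the proof.

In 1D the threshold is explicit. Every domain has $\mathcal T\ge2\sigma_0$, with equality for an interval. The smallest bulk energy $\mathcal U_1$ is attained by Eq. (14) on the interval $\Omega=\{\mu-V>\rho_c\}$. Thus $\kappa_*=(\mathcal U_0-\mathcal U_1)/(2\sigma_0)$. Appendix C gives the corresponding transition line for the tanh potential, without the Thomas-Fermi limit.

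### D. Facets and vortices

*For $D=2,3$, a nonempty minimizing domain lies between two planes perpendicular to $\hat{\mathbf x}$. Its boundary contains a flat facet in each plane, with area (length in 2D) at least*

$$
\alpha=c_{D-1}\big[(D-1)\kappa\rho_-/\Pi\big]^{D-1}.\tag{18}
$$

Let $Y(x)$ be the area of the cross section $\Omega_x$ at position $x$. For almost every $t$, erasing the part of $\Omega$ with $x>t$ creates a flat wall of energy $\kappa\sigma_0Y(t)$. The wall removed has area at least $Y(t)$ by the divergence theorem. The integral of $\sin\theta$ over it equals $\int_t^\infty\operatorname{Per}(\Omega_x)\,dx$, where Per is the perimeter within the cross section. Equations (9) and (16) and minimality then require

$$
\int_t^\infty\big[\kappa\rho_-\operatorname{Per}(\Omega_x)-\Pi\,Y(x)\big]dx\le0 .
$$

By the isoperimetric inequality in $D-1$ dimensions, the integrand is positive wherever $0<Y<\alpha$. So if $\Omega$ extends beyond $t$, then $Y\ge\alpha$ on a set of positive measure beyond $t$.

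The function $Y$ is integrable and of bounded variation, so it tends to zero at infinity and has one-sided limits. Its support must therefore end at a finite point, where it jumps from at least $\alpha$ to zero. This jump is a facet. The other end is treated in the same way.

The oblique parts of the wall are dark. Choose a nonzero weight $h$ supported in $[0,\delta)$ with $\delta<\rho_-$, and a ball $O$ with $\int_{O\cap\partial\Omega}\sin\theta>0$. The right side of Eq. (13) is positive, so $\rho_\epsilon<\delta$ somewhere in $O$ for all small $\epsilon$. Since $\delta$ is arbitrary, *the minimum density in $O$ tends to zero*, even if the limiting density is positive on both sides of the wall.

The same weight measures the vorticity. In 2D, the integral of $\nu=\nabla\times(H\nabla\varphi)/[2\pi H(\infty)]$ over a region is the winding number around it, provided $\rho_\epsilon\ge\delta$ on its boundary. Write $H\nabla\varphi=H\mathbf v+kHa_\epsilon\hat{\mathbf x}$ and use Eq. (6). On any open set where the limiting density exceeds $\delta$, we obtain as distributions

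$$
\nu/k\to-\partial_y1_\Omega/\pi .\tag{19}
$$

The net vorticity is thus confined to the wall, with $k\sin\theta/\pi$ quanta per unit length. This establishes for the ground state the vorticity expected from phase continuity in Ref. [2].

### E. Exact ground state for a sharp switch

For a step in $D=2,3$ the shape of the domain can be found explicitly. Put $\tau=\kappa\rho_c$ and define $\beta_*$ by

$$
\beta_*^5=15\,\tau\quad(D=2),\qquad
\beta_*^5=\frac{48\,\tau}{\sqrt{u_*}\,(3-3u_*+u_*^2)}\approx38.6\,\tau\quad(D=3),\tag{20}
$$

where $u_*=(9-\sqrt{21})/10$. With $\beta^2(x)=2(\mu-\rho_c)-x^2$, let

$$
\Omega_\mu=\{(x,\mathbf r_\perp):\ \beta^2(x)>\beta_*^2,\ |\mathbf r_\perp|<s(x)\}.\tag{21}
$$

In 2D, $s=\beta$. In 3D, $s$ is the larger root in $(0,\beta)$ of $s(\beta^2-s^2)^2=8\tau$. The profile (14) on $\Omega_\mu$ has a particle number that increases continuously and strictly from $0$ to $\infty$ for $\mu>0$. This fixes $\mu$.

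*The ground-state density converges in $L^2$ to this profile, and $a_\epsilon(\rho_\epsilon)\to2\cdot1_{\Omega_\mu}-1$ locally in $L^1$. The same holds for a pure vector potential, $\mathcal B=0$.*

The proof is in Appendix B. In 2D the domain is a disk with two caps cut off. Its facets have length $2(15\kappa\rho_c)^{1/5}$, and the density jumps across them by $(\beta_*^2-y^2)/2$. Outside the facets, the caps form plateaus at the density $\rho_c$.

The domain is nonempty precisely when $\mu>\rho_c+\beta_*^2/2$. Since $\int(\mu-V)_+=N\mu^{1+D/2}$, this condition reads

$$
(\rho_c+\beta_*^2/2)^{1+D/2}-(\beta_*^2/2)^{1+D/2}<1 .\tag{22}
$$

In 2D and in physical units, it requires $\rho_c<\rho_0$ and

$$
p_0<\frac{(g\rho_c)^{3/2}}{15\,\hbar\omega}\left(\frac{\rho_0^2}{\rho_c^2}-1\right)^{5/2}.\tag{23}
$$

Two features differ from 1D. There, a pure vector potential can be absorbed in the phase and leaves the density unchanged [4]. Here the wall carries a current, and the vector potential alone creates plateaus and density jumps. In addition, the domain vanishes at the threshold by thinning into a slab, so the limiting density varies continuously. The finite jump for a ramp is due to the electrostatic tension $\sigma_0$.

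### F. Experimental signatures

The regime studied here is $\hbar\omega\ll g\rho_0\ll p_0^2$ with $\kappa$ of order one. The facets and plateaus then have sizes comparable to the cloud, so they could be imaged without resolving the wall.

For the linear ramp, Eq. (10) gives $\sigma(\pi/2)/\sigma(0)=(4/\pi)(l\rho_c+1/3)$. This is about 8 for the value $l\rho_c=6$ used in Ref. [4]. Such an anisotropy is consistent with the absence of parallel walls in Ref. [2]. The comparison is only qualitative, because that experiment used a double-well dispersion.

## IV. Summary and outlook

We have reduced the strong-field ground state of the model of Ref. [4] to a sharp-wall problem with an exactly known tension. For a ramp, the walls disappear through a first-order transition in one, two, and three dimensions. Beyond 1D, magnetic forces give the domains flat facets and dark oblique walls. For a step, the full profile and the critical field are explicit.

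These are asymptotic results of mean-field theory, and we have not estimated their rates of convergence. They do not cover the tanh potential at fixed $l$, or the weak-field critical point found in Ref. [4]. For a step they do not exclude a small discontinuity that vanishes with $\epsilon$. The next order in $\epsilon$ should decide this, and should also determine how individual vortices are arranged within a dark wall.

## Appendix A: Trial states at the domain wall

We prove statement (ii). The construction works for both a ramp and a step.

It suffices to treat pairs of a regular form. The set $\Omega$ is smooth and bounded, or empty, and $\sqrt\rho=f_+1_\Omega+f_-$ with smooth $f_\pm\ge0$. We require $f_+^2>\rho_+$ on $\overline\Omega$, with $f_+$ equal to a constant $f_0$ near $\partial\Omega$. The function $f_-$ is not identically zero, obeys $f_-^2<\rho_-$, and has compact support disjoint from $\overline\Omega$.

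Any admissible pair can be brought to this form by arbitrarily small changes in $\rho$, $\Omega$, and $\mathcal F$:

1. Contract all lengths slightly and discard everything outside a large ball. This leaves a small positive deficit of particles.
2. Approximate $\Omega$ in volume and perimeter by smooth sets within a fixed ball. By Reshetnyak's continuity theorem [14], convergence in volume and perimeter implies convergence of the surface integral of any continuous function of the normal, and hence of $\mathcal T$.
3. On each side, clip the density to the required strict bound and approximate $\sqrt\rho$ in $L^4$ by functions of the stated form. Keep the errors smaller than the deficit.
4. Restore the missing particles by raising $f_-$ within the centered ball of volume $2N/\rho_-$. There is room by the argument for Eq. (16), and the cost is proportional to the deficit.

For a regular pair, set $\psi=f_+e^{ikx}$ in $\Omega$ and $\psi=f_-e^{-ikx}$ on the support of $f_-$. In these regions

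$$
e=\tfrac\epsilon2|\nabla f_\pm|^2+(\kappa^2/\epsilon)f_\pm^2(1\mp a_\epsilon),
$$

which tends to zero uniformly by Eq. (7) and the monotonicity of $a_\epsilon$.

Just outside $\Omega$, let $z=k\operatorname{dist}(\mathbf r,\Omega)$, and let $\mathbf n$ be the outward normal at the nearest boundary point. Fix $\delta>0$ and a smooth function $\tilde a$ with values in $[-1,1]$. Let $\tilde w$ be $w$ with $a$ replaced by $\tilde a$. We set $\psi=fe^{ikx+i\Theta}$, where

$$
\partial_zf=-q,\qquad q=\sqrt{f^2\tilde w^2+\delta^2},\qquad \partial_z\Theta=(\tilde a-1)n_x ,
$$

with $f=f_0$ and $\Theta=0$ at $z=0$. Functions of density are evaluated at $f^2$.

The amplitude reaches zero at some $z\le f_0/\delta$. We put $\psi=0$ everywhere outside $\Omega$, this layer, and the support of $f_-$. The resulting state is Lipschitz. Since $f$ and $\Theta$ depend smoothly on $\mathbf n$, in the layer

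$$
\nabla f=-kq\,\mathbf n+O(1),\qquad
\mathbf v=k(1-a_\epsilon)(\hat{\mathbf x}-n_x\mathbf n)+k(\tilde a-a_\epsilon)n_x\mathbf n+O(1).
$$

The layer has thickness $O(1/k)$. Using $f$ as the normal coordinate, its energy converges to

$$
\frac\kappa2\int_{\partial\Omega}\int_0^{f_0}\frac{df}{q}\Big\{q^2+f^2\big[w^2+(\tilde a-a)^2n_x^2\big]\Big\}.
$$

Let $\tilde a\to a$ almost everywhere. In the limit $q\ge fw$, so this expression is at most $\kappa\int_{\partial\Omega}\int_0^{f_0}q\,df$. As $\delta\to0$ the bound tends to $\kappa\int_{\partial\Omega}\int_0^{f_0}fw\,df=\kappa\mathcal T[\Omega]$.

The layer adds $O(1/k)$ to $\mathcal U$ and to the particle number. The latter is corrected by scaling down $f_-$. A diagonal sequence completes the proof.

## Appendix B: Minimization for a sharp switch

Let $\mu$, $\Omega_\mu$, and $\rho$ be as in Sec. III E. Appendix A bounds the ground-state energy by $\mathcal F[\rho,\Omega_\mu]+o(1)$. We derive the matching lower bound.

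Along a subsequence of ground states, $\chi_\epsilon=[1+a_\epsilon(\rho_\epsilon)]/2$ converges weakly to a function $0\le\chi\le1$. Intermediate values allow for fine mixtures of the two phases. Take $h=1$ on $[0,2\rho_c]$. Uniformly in the density,

$$
G=2\rho_c\chi_\epsilon+2\big[(H-\rho_c)\chi_\epsilon-(H-\rho_c)_+\big]+o(1).
$$

The bracket has magnitude at most $\delta$ where $|\rho_\epsilon-\rho_c|\le\delta$, and it is $o(1)$ elsewhere. Hence $G\to2\rho_c\chi$ weakly. The magnetic part of Eq. (5), with Eq. (6), gives

$$
\liminf\mathcal K\ge\tau\int|\nabla_\perp\chi| .\tag{B1}
$$

For the bulk energy, put $m=\mu-V$ and define

$$
P=\max_{0\le t\le\rho_c}(mt-t^2/2),\qquad P+\Delta=\max_{t\ge\rho_c}(mt-t^2/2).
$$

The pressure difference $\Delta$ increases strictly with $m$. It equals $(m-\rho_c)^2/2=(\beta^2-r_\perp^2)^2/8$ for $m\ge\rho_c$, and it is negative otherwise.

On any fixed ball, $m\rho_\epsilon-\rho_\epsilon^2/2\le P+\chi_\epsilon\Delta+o(1)$ uniformly. Indeed, where $|\rho_\epsilon-\rho_c|>\delta$, the function $\chi_\epsilon$ tends to the appropriate value $0$ or $1$. Elsewhere the left side is at most $\min(P,P+\Delta)+O(\delta)$. Outside a large ball it is at most $P=0$. Letting the ball grow, we find

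$$
\liminf\mathcal E\ge\mu N-\int P+\int\big(\tau|\nabla_\perp\chi|-\chi\Delta\big).\tag{B2}
$$

In particular $\chi$ is integrable, since $\Delta\le-\rho_c^2/2$ far from the center. For $\chi=1_{\Omega_\mu}$ the right side equals $\mathcal F[\rho,\Omega_\mu]$.

By slicing and the coarea formula, the last integral in Eq. (B2) is

$$
\int dx\int_0^1dt\ J_x\big(\{\chi(x,\cdot)>t\}\big),\qquad J_x(Z)=\tau\operatorname{Per}(Z)-\int_Z\Delta .
$$

Since $\Delta$ decreases strictly with $|\mathbf r_\perp|$, the isoperimetric inequality shows that, at fixed area, only a centered ball minimizes $J_x$. The empty set has $J_x=0$ and is the unique minimizer if $\beta^2\le0$. Otherwise, increasing the radius $s$ beyond $\beta$ raises $J_x$, so we may take $s\le\beta$.

In 2D the best nonempty choice is $s=\beta$, with $J_x=2\tau-2\beta^5/15$. In 3D, with $u=s^2/\beta^2$,

$$
J_x=2\pi\tau s-\frac\pi{24}\big[\beta^6-(\beta^2-s^2)^3\big]
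=2\pi s\Big[\tau-\frac{\beta^5}{48}\sqrt u\,(3-3u+u^2)\Big].
$$

The function $\sqrt u\,(3-3u+u^2)$ is largest on $[0,1]$ at the root $u_*$ of $5u^2-9u+3=0$. In both dimensions, therefore, $J_x$ takes negative values precisely when $\beta>\beta_*$. In 3D its minimum is then at the larger zero of $dJ_x/ds=2\pi[\tau-s(\beta^2-s^2)^2/8]$.

For almost every $x$ the unique minimizer is thus the cross section of $\Omega_\mu$. The two energy bounds agree, and they force $\chi=1_{\Omega_\mu}$.

Because $0\le\chi_\epsilon\le1$, weak convergence to an indicator function is strong locally in $L^1$. Equation (12) then holds along a subsequence, so every weak limit of $\rho_\epsilon$ is admissible with $\Omega_\mu$. Equation (B1) and the upper bound give $\limsup\mathcal U[\rho_\epsilon]\le\mathcal U[\rho]$. Since $\rho$ uniquely minimizes $\mathcal U$ for this domain, $\rho_\epsilon\to\rho$ in $L^2$.

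Setting $\mathcal B=0$ removes the nonnegative last term of $e$ in Eq. (3). This preserves the upper bound, and the lower bound did not use that term.

## Appendix C: Transition line for the tanh potential in 1D

Take $D=1$ and the switching function $\tanh[l(\rho-\rho_c)]$. Keep $\epsilon$ fixed and let $\kappa,l\to\infty$ at a fixed ratio. Minimizing over the phase sets $\mathbf v=0$. With $f=\sqrt\rho$,

$$
\mathcal E=\mathcal E_{\rm GP}[f]+\frac{\epsilon k^2}2\int\rho\operatorname{sech}^2[l(\rho-\rho_c)],\qquad
\mathcal E_{\rm GP}=\frac\epsilon2\int f'^2+\mathcal U .
$$

Let $\mathcal E_0$ be the minimum of $\mathcal E_{\rm GP}$, and let $\mathcal E_{\rm cap}(\rho_c)$ be its minimum under the constraint $\rho\le\rho_c$. Both minimizers are unique, because $\mathcal E_{\rm GP}$ is strictly convex in $\rho$. The function $\mathcal E_{\rm cap}$ is convex and diverges as $\rho_c\to0$. It decreases strictly until it reaches $\mathcal E_0$ at the unperturbed peak density.

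*The ground-state energy tends to $\min(\mathcal E_{\rm cap},\ \mathcal E_0+\pi\kappa/l)$. As $\rho_c$ increases, the limiting density jumps from the unperturbed profile to the capped one at the unique solution of*

$$
\mathcal E_{\rm cap}(\rho_c)-\mathcal E_0=\pi\kappa/l .\tag{C1}
$$

In physical units the right side is $\pi\hbar p_0/l$.

For the lower bound, pass to a subsequence of amplitudes that converges uniformly, in $L^2$, and weakly in $H^1$ to some $f$. If $f^2\le\rho_c$, then $\liminf\mathcal E\ge\mathcal E_{\rm GP}[f]\ge\mathcal E_{\rm cap}$. Otherwise, for small $\delta$ the densities cross the band $|\rho-\rho_c|<\delta$ at least twice. Each crossing costs at least

$$
\frac\kappa2\int_{-\delta}^{\delta}\operatorname{sech}(lu)\,du\ \to\ \frac{\pi\kappa}{2l}.
$$

The gradient energy outside the band is that of a fixed Lipschitz function of the amplitude, so it is lower semicontinuous. Letting $\delta\to0$ gives $\liminf\mathcal E\ge\mathcal E_{\rm GP}[f]+\pi\kappa/l$.

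For the upper bound $\mathcal E_{\rm cap}$, use the profile capped at $\rho_c-\delta$ and let $\delta\to0$ last. The other upper bound is needed only when $\rho_c$ lies below the unperturbed peak. The unperturbed profile is even and strictly decreasing in $|x|$. Cut out its two segments in the band, and insert solutions of $|f'|=kf\operatorname{sech}[l(f^2-\rho_c)]+1$. Each has length $O(\delta)$ and energy at most

$$
\epsilon\int|f'|\,df+O(\delta)\le\frac{\pi\kappa}{2l}+O(\delta).
$$

A dilation by $1+O(\delta)$ restores the particle number, and the electrostatic energy outside the band vanishes exponentially. The bounds agree as $\delta\to0$. Uniqueness of the two minimizers then identifies the limiting density on each side of Eq. (C1).
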